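\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=17cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\fluct}{\mathrm{fluct}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-others}{Theorem}

\title[Szeg\H{o} inequalities on the two-sphere]{Sharp Szeg\H{o} inequalities of all orders on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Toeplitz determinants on the two-sphere, formed with the spherical harmonics of degree less than $N$ or, more generally, with any number of filled Landau levels of a magnetic monopole. Our main result bounds each of these determinants in terms of the mean and the Dirichlet energy of the logarithm of the symbol. The constant is sharp, and all extremals are determined. This gives a conformally invariant counterpart on the sphere of Szeg\H{o}'s whole sequence of inequalities on the circle. The first member is Onofri's inequality, and the case of a single Landau level is a theorem of Berman. The proof expresses the determinant through Donaldson's functional, by means of a first order system built from the lowering operator. As a consequence, we obtain optimal sub-Gaussian bounds for the harmonic ensemble and for the infinite polyanalytic Ginibre processes.
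\end{abstract}
\maketitle

\section{Introduction}
Szeg\H{o}'s inequalities are among the basic facts about Toeplitz determinants. They state that for a real function $u$ on the unit circle and for every $N\geq 1$,
\begin{equation}\label{eq:szego}
\log\det\big[\widehat{e^u}(j-k)\big]_{1\leq j,k\leq N}\leq N\hat u(0)+\sum_{k\geq1}k|\hat u(k)|^2,
\end{equation}
see \cite{GS,Wid}. The case $N=1$ is the Lebedev--Milin inequality. Its counterpart on the unit sphere $\Sp^2\subset\R^3$ is Onofri's inequality \cite{Ono},
\begin{equation}\label{eq:onofri}
\log\int e^u\,d\sigma\leq\int u\,d\sigma+\frac14\En(u),\qquad \En(u):=\int|\nabla u|^2\,d\sigma,
\end{equation}
where $\sigma$ is the uniform probability measure. In this paper, we solve the problem of extending \eqref{eq:onofri} to a full sequence of sharp inequalities, in which the trigonometric polynomials behind \eqref{eq:szego} are replaced by the spherical harmonics of degree less than $N$.

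The problem belongs naturally to a family with two parameters. View $\Sp^2$ as the quotient of $\Sp^3\subset\C^2$ by the circle action $z\mapsto e^{i\theta}z$. For $N,q\geq1$, consider the space of \emph{polyanalytic polynomials}
$$
\Pol_{N,q}=\mathrm{span}\big\{z_1^{N-1-j}z_2^{j}\,\bar z_1^{q-1-r}\bar z_2^{r}:\ 0\leq j<N,\ 0\leq r<q\big\}\subset L^2(\Sp^3).
$$
It has dimension $Nq$. For $N=q$, it is the space of spherical harmonics of degree less than $N$ on $\Sp^2$. For $N\geq q$, it is the sum of the first $q$ Landau levels of a particle on $\Sp^2$ in the field of a monopole of charge $N-q$. If $(p_j)$ is an orthonormal basis of $\Pol_{N,q}$, the products $p_j\bar p_k$ are functions on $\Sp^2$, and we define the Toeplitz determinant
$$
D_{N,q}(u)=\det\Big[\int p_j\bar p_k\,e^u\,d\sigma\Big]_{1\leq j,k\leq Nq}.
$$

Szeg\H{o}'s theory has been carried over to the sphere in several ways. Okikiolu \cite{Oki} proved the analogue of the strong limit theorem for $D_{N,N}(u)$, with $u$ fixed and $N\to\infty$. Chang and Hang \cite{CH} obtained analogues of the consequences of \eqref{eq:szego} for weights with vanishing moments. Chang and Gui \cite{CG} found a counterpart of the second inequality in \eqref{eq:szego}, which in our notation concerns $D_{2,1}$. The work closest to ours is that of Berman \cite{Ber}, who proved the sharp inequality for the holomorphic determinants $D_{N,1}$. This settled a conjecture of Fang \cite{Fang}, which refined one of Gillet and Soul\'e \cite{GiS}. Holomorphic Gram determinants on the CR sphere were recently treated by Li and Sun \cite{LS}. We know of no published sharp inequality with $\min(N,q)\geq2$. Our main theorem covers all $N$ and $q$.

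\begin{thm}\label{maintheorem}
Let $N,q\geq1$, and let $u\in H^1(\Sp^2)$ be real-valued. Then
\begin{equation}\label{eq:main}
\log D_{N,q}(u)\leq Nq\int u\,d\sigma+\frac{Nq}{2(N+q)}\,\En(u).
\end{equation}
Equality holds if and only if $u$ differs by a constant from one of the functions
$$
u_a(x)=-(N+q)\log(1-a\cdot x),\qquad a\in\R^3,\ |a|<1.
$$
In particular, for the spherical harmonics of degree less than $N$,
\begin{equation}\label{eq:harmonic}
\log D_{N,N}(u)\leq N^2\int u\,d\sigma+\frac N4\,\En(u).
\end{equation}
Moreover, the two sides of \eqref{eq:main} differ by at least $\varepsilon_{N,q}\inf_{|a|<1}\En(u-u_a)$, where
$$
\varepsilon_{N,N}=\frac1{16N},\qquad \varepsilon_{N,q}=\varepsilon_{q,N}=\frac{q(q-1)(N-q-1)}{8(N+q)^2}\quad(N>q).
$$
\end{thm}

The theorem can be read as a concentration inequality. The space $\Pol_{N,q}$ defines a determinantal process of $Nq$ points on $\Sp^2$. This is the spherical ensemble when $q=1$, and the harmonic ensemble \cite{BMO} when $q=N$. Its local limit for fixed $q$ and $N\to\infty$ is the \emph{infinite $q$-analytic Ginibre process} in the plane. For any of these processes, with points $\lambda_j$, we write $\fluct\,g=\sum g(\lambda_j)-\mathbb{E}\sum g(\lambda_j)$.

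\begin{cor}\label{cor:subgauss}
For the process defined by $\Pol_{N,q}$ and real $g\in H^1(\Sp^2)$, we have
\begin{equation}\label{eq:subsphere}
\log\mathbb{E}\,e^{\fluct\,g}\leq\frac{Nq}{2(N+q)}\,\En(g).
\end{equation}
For the infinite $q$-analytic Ginibre process and real $g\in C_0^\infty(\C)$, we have
\begin{equation}\label{eq:subplane}
\log\mathbb{E}\,e^{\fluct\,g}\leq\frac q{8\pi}\int_\C|\nabla g|^2\,dxdy.
\end{equation}
Neither constant can be lowered.
\end{cor}

Berman's proof for $q=1$ rests on Berndtsson's convexity theorem, which concerns spaces of holomorphic sections. We argue differently. We describe $\Pol_{N,q}$ by a chain of $N+q$ first order equations for the lowering operator, and insert the weight $e^u$ in one link of the chain. A partial integration identifies the weighted reproducing kernel with an entry of the logarithmic derivative of the fundamental matrix. This leads to an exact formula for $\log D_{N,q}(u)$ in terms of Donaldson's functional (Proposition \ref{prop:det}). Since that functional is non-negative, we obtain a family of upper bounds which involve only scalar exponential integrals (Proposition \ref{prop:toda}). For a suitable member of the family, these integrals are controlled by the improvement of \eqref{eq:onofri} for centred weights which was conjectured by Chang and Yang \cite{CY} and proved by Gui and Moradifam \cite{GM}. Their theorem is the only deep result that we quote, and we use its optimal constant.

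Several ingredients are known from other settings. Ladder operators are used to describe planar polyanalytic kernels in \cite{HH}, and are combined with partial integration in \cite{HW}. A matrix $\bar\partial$-problem for planar orthogonal polynomials is due to Its and Takhtajan \cite{IT}. The functional and its positivity are due to Donaldson \cite{Don}, and Lemma \ref{lem:variation} is a form of the variational formula of Polyakov and Wiegmann \cite{PW}. The passage from such functionals to Toda systems is familiar in conformal field theory \cite{FWBFO}. For $u=0$, Proposition \ref{prop:toda} contains the Moser--Trudinger inequality for Toda systems of Jost and Wang \cite{JW} on the round sphere.

The argument depends on the complex structure of $\Sp^2$, even when $N=q$ and the spaces have real bases. We do not treat spheres of higher dimension.

Section \ref{sec:prelim} collects facts about the function spaces and about conformal invariance. In Section \ref{sec:frames} we introduce the first order system and derive the formula for the determinant. The upper bounds are obtained in Section \ref{sec:est}. The theorem and the corollary are proved in Section \ref{sec:proof}.

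\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, we put
$$
n=N+q,\qquad d_k=k(n-k),\qquad m_k=d_k-d_{k-1}=n+1-2k,
$$
so that $d_q=Nq$. A function $f$ on $\Sp^3$ has \emph{charge} $m$ if $f(e^{i\theta}z)=e^{im\theta}f(z)$, and $\mathcal C_m$ is the space of smooth functions of charge $m$. Functions of charge $0$ are identified with functions on $\Sp^2$ through $x=(2\re z_1\bar z_2,\,2\,\mathrm{Im}\,z_1\bar z_2,\,|z_1|^2-|z_2|^2)$. Unmarked integrals are taken with respect to the uniform probability measure on $\Sp^3$, which projects to $\sigma$. For a matrix $A$, we write $|A|^2=\tr A^*A$. We call $A$ \emph{bidiagonal} if $A_{jk}=0$ unless $j\in\{k,k+1\}$.

\subsection{Spaces of polyanalytic polynomials}
The \emph{lowering} and \emph{raising operators} are the vector fields
$$
L=z_1\partial_{\bar z_2}-z_2\partial_{\bar z_1},\qquad \bar L=\bar z_1\partial_{z_2}-\bar z_2\partial_{z_1}.
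$$
They are tangent to $\Sp^3$, commute with the action of $SU(2)$, and change the charge by $2$ and $-2$, respectively. For smooth $f$ we have $\int Lf=\int\bar Lf=0$, and
\begin{equation}\label{eq:comm}
L\bar Lf-\bar LLf=-mf,\qquad f\in\mathcal C_m.
\end{equation}
On $\mathcal C_0$, the operator $L\bar L=\bar LL$ is the Laplacian $\Delta$ of $\Sp^2$, and $|Lu|=|\nabla u|$ for real $u$.

We recall the standard description of $L$ (see \cite{Fol}). The space $L^2(\Sp^3)$ is the orthogonal sum of the spaces $\mathcal H_{a,b}$ of harmonic polynomials of bidegree $(a,b)$, and $\Pol_{N,q}=\bigoplus_{j\geq1}\mathcal H_{N-j,q-j}$. The operator $L$ annihilates $\mathcal H_{a,0}$. For $b\geq1$, it is $\sqrt{b(a+1)}$ times a unitary map of $\mathcal H_{a,b}$ onto $\mathcal H_{a+1,b-1}$. With the convention that $\Pol_{a,b}=\{0\}$ if $a\leq0$ or $b\leq0$, it follows that
\begin{equation}\label{eq:kerran}
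\{f\in\mathcal C_m:L^rf=0\}=\Pol_{m+r,r},\qquad L^r\mathcal C_{m-2r}=\{f\in\mathcal C_m:f\perp\Pol_{r,r-m}\}.
\end{equation}
When $L^r$ is injective on $\mathcal C_{m-2r}$, its inverse is continuous in the $C^\infty$ topology.

We will need Cauchy's formula in the form
\begin{equation}\label{eq:cauchy}
\int\frac{LF}{z_2}=-F(1,0),\qquad F\in\mathcal C_{-1}.
\end{equation}
It is obvious for $F=\bar z_1$, so it suffices to check it when $F(1,0)=0$. Then $F/z_2$ is bounded, and $LF/z_2=L(F/z_2)$ away from the circle $z_2=0$. Cut off an $\epsilon$-neighbourhood of this circle smoothly and integrate by parts. The derivative of the cut-off is $O(\epsilon^{-1})$ on a set of measure $O(\epsilon^2)$, so the integral vanishes.

Let $K_u(z,\zeta)$ be the reproducing kernel of $\Pol_{N,q}$ for the inner product $\int p\bar r\,e^u$. On the diagonal, it is a smooth function on $\Sp^2$. By the formula for the derivative of a determinant,
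\begin{equation}\label{eq:derivdet}
\frac d{dt}\Big|_{t=0}\log D_{N,q}(u+t\varphi)=\int\varphi\,K_u(z,z)\,e^u.
\end{equation}

\subsection{Conformal invariance}\label{sec:conf}
A matrix $\gamma\in SL_2(\C)$ induces a M\"obius transformation $\tau$ of $\Sp^2$, with Jacobian $J_\tau=|\gamma z|^{-4}$. Put
$$
u^\tau=u\circ\tau+\frac n2\log J_\tau.
$$
Up to additive constants, the functions $0^\tau$ are exactly the functions $u_a$. For $p,r\in\Pol_{N,q}$, regarded as homogeneous polynomials, a change of variables gives
$$
\int p\bar r\,e^u=\int p(\gamma z)\overline{r(\gamma z)}\,e^{u^\tau}.
$$
The map $p\mapsto p\circ\gamma$ has determinant $1$, because $SL_2(\C)$ is its own commutator subgroup. Hence $D_{N,q}(u^\tau)=D_{N,q}(u)$.

The function $v=2u/n$ transforms as $v\mapsto v\circ\tau+\log J_\tau$, and the right hand side of \eqref{eq:main} equals $\frac{Nqn}2\big(\int v+\frac14\En(v)\big)$. It is classical that the last expression is invariant under these transformations, and that $\tau$ can be chosen so that the transformed function satisfies
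\begin{equation}\label{eq:centred}
\int x_je^v=0,\qquad j=1,2,3;
\end{equation}
see \cite{Ono,CY}. For such functions we have the following result.

\begin{thm-others}[Gui and Moradifam \cite{GM}]
If a real function $v\in H^1(\Sp^2)$ satisfies \eqref{eq:centred}, then
\begin{equation}\label{eq:GM}
\log\int e^v\leq\int v+\frac18\En(v).
\end{equation}
\end{thm-others}

\subsection{Donaldson's functional}
Let $\mathcal P$ be the convex set of smooth maps from $\Sp^2$ to the positive definite Hermitian matrices of a fixed size. We need the functional of \cite{Don} only for a trivial bundle, where the construction is short.

\begin{lemma}\label{lem:donaldson}
There is a functional $S:\mathcal P\to[0,\infty)$ which vanishes exactly at the constant maps, and which satisfies
\begin{equation}\label{eq:donaldson}
\frac d{dt}S(h)=\int\tr\big[L(h^{-1}\dot h)\,h^{-1}\bar Lh\big]
\end{equation}
along every smooth path $h=h_t$ in $\mathcal P$.
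\end{lemma}

\begin{proof}
We first check that the right hand side defines a closed $1$-form. For a family $h_{s,t}$, put $X=h^{-1}\partial_th$, $Y=h^{-1}\partial_sh$ and $\Gamma=h^{-1}\bar Lh$. Then
$$
\partial_sX-\partial_tY=[X,Y],\qquad\partial_s\Gamma=\bar LY+[\Gamma,Y],\qquad\partial_t\Gamma=\bar LX+[\Gamma,X].
$$
Since $\tr\big(LX\,[\Gamma,Y]-LY\,[\Gamma,X]\big)=-\tr\big(L[X,Y]\,\Gamma\big)$, we get
$$
\partial_s\int\tr(LX\,\Gamma)-\partial_t\int\tr(LY\,\Gamma)=\int\tr(LX\,\bar LY-LY\,\bar LX)=0,
$$
by partial integration and \eqref{eq:comm}. We may therefore define $S(h)$ by integrating the form along any path from the identity to $h$. Take the path $e^{sH}$, where $H=\log h$. We have $\bar LH=(LH)^*$ and $e^{-sH}\bar Le^{sH}=\int_0^se^{-rH}(\bar LH)e^{rH}dr$, so
$$
S(h)=\int_0^1(1-r)\int\big|e^{rH/2}(LH)e^{-rH/2}\big|^2\,dr.
$$
This is non-negative. It vanishes exactly when $LH=0$, that is, when $H$ is constant.
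\end{proof}

\section{Frames}\label{sec:frames}
By a \emph{frame} of size $n$ we mean a smooth map $f:\Sp^3\to GL_n(\C)$ whose $k$th row has charge $m_k$. Equivalently, $f(e^{i\theta}z)=e^{i\theta M_n}f(z)$, where $M_n=\diag(m_1,\ldots,m_n)$. Then $f^*f\in\mathcal P$. To a frame we associate
$$
A=A_f=(Lf)f^{-1},\qquad J=J_f=(\bar Lf)f^{-1},\qquad W(f)=\int|A|^2-S(f^*f).
$$
Lemma \ref{lem:donaldson} says that
\begin{equation}\label{eq:basic}
W(f)\leq\int|A_f|^2,
\end{equation}
with equality if and only if $f^*f$ is constant.

From \eqref{eq:comm} we have $L\bar Lf=\bar L(Af)-M_nf$, and hence
\begin{equation}\label{eq:zerocurv}
LJ=\bar LA+[A,J]-M_n.
\end{equation}
Also, $\bar L(f^*)=(Lf)^*$, so that $h=f^*f$ satisfies
\begin{equation}\label{eq:gamma}
h^{-1}\bar Lh=f^{-1}(A^*+J)f.
\end{equation}
Thus $f^*f$ is constant if and only if $J=-A^*$. In that case \eqref{eq:zerocurv} reads $[A^*,A]=M_n-\bar LA-(\bar LA)^*$. If $A$ is also bidiagonal, the trace of the upper left $k\times k$ block and the $(2,1)$ entry of this identity give
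\begin{gather}
|A_{k+1,k}|^2=d_k-2\re\bar L(A_{11}+\dots+A_{kk}),\qquad1\leq k<n,\label{eq:flatdiag}\\
\bar LA_{21}+\big(\overline{A_{22}}-\overline{A_{11}}\big)A_{21}=0.\label{eq:flatoff}
\end{gather}

\begin{lemma}\label{lem:variation}
Along a smooth path of frames, with $Z=\dot ff^{-1}$, we have
$$
\frac d{dt}W(f)=-2\re\int\tr(\dot AJ)=2\re\int\tr\big[Z(\bar LA-M_n)\big].
$$
\end{lemma}

\begin{proof}
Let $h=f^*f$ and $\Gamma=h^{-1}\bar Lh$. The matrix
$$
(L\Gamma)h^{-1}=h^{-1}\big(\Delta h-(Lh)h^{-1}\bar Lh\big)h^{-1}
$$
is Hermitian, and $\dot h=f^*\dot f+(f^*\dot f)^*$. Integrating by parts in \eqref{eq:donaldson}, we therefore get
$$
\frac d{dt}S(h)=-\int\tr\big[\dot h\,(L\Gamma)h^{-1}\big]=-2\re\int\tr\big[f^{-1}\dot f\,L\Gamma\big]=2\re\int\tr\big[L(f^{-1}\dot f)\,\Gamma\big].
$$
Now $L(f^{-1}\dot f)=f^{-1}\dot Af$. By \eqref{eq:gamma}, the last expression equals $2\re\int\tr[\dot A(A^*+J)]$, which proves the first formula. For the second, we insert $\dot A=LZ+[Z,A]$ and use \eqref{eq:zerocurv}:
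\[
\int\tr(\dot AJ)=\int\tr\big[Z(-LJ+[A,J])\big]=\int\tr\big[Z(M_n-\bar LA)\big].\qedhere
\]
\end{proof}

The basic example of a frame is obtained by applying the raising operator to the row vector
$$
\mathbf e_n=\Big(\tbinom{n-1}{j}^{1/2}z_1^{n-1-j}z_2^j\Big)_{0\leq j<n}.
$$
Let $U_n$ be the matrix whose $k$th row is $(d_1\cdots d_{k-1})^{-1/2}(-\bar L)^{k-1}\mathbf e_n$. Let $B_n$ be the matrix with entries $\sqrt{d_k}$ in the positions $(k+1,k)$, and zeros elsewhere. By \eqref{eq:comm} and induction, $L\bar L^k\mathbf e_n=-d_k\bar L^{k-1}\mathbf e_n$. Since also $\bar L^n\mathbf e_n=0$, we obtain
\begin{equation}\label{eq:round}
LU_n=B_nU_n,\qquad\bar LU_n=-B_n^*U_n.
\end{equation}
Consequently $U_n^*U_n$ is constant. At the point $(1,0)$, the matrix $U_n$ is diagonal with entries $\pm1$. So $U_n$ is a unitary frame, and $W(U_n)=\sum d_k$.

We now insert the weight. For a smooth real function $u$ on $\Sp^2$, put
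$$
b_q=\sqrt{d_q}\,e^u,\qquad b_k=\sqrt{d_k}\quad(k\neq q).
$$
Let $B^u$ be the matrix with entries $b_k$ in the positions $(k+1,k)$, and zeros elsewhere. The next proposition links this matrix to the Toeplitz determinant.

\begin{prop}\label{prop:det}
There is a frame $G$ of size $n$ such that $A_G=B^u$ and
$$
W(G)=2\log D_{N,q}(u)+\sum_{k=1}^{n-1}d_k.
$$
\end{prop}

\begin{proof}
Let $\mathcal S$ be the space of columns $\psi$, with $\psi_k\in\mathcal C_{m_k}$, which solve $L\psi=B^u\psi$. Written out, the system is
$$
L\psi_1=0,\qquad L\psi_{k+1}=b_k\psi_k\quad(1\leq k<n).
$$
The first $q$ equations determine $\psi_1,\ldots,\psi_{q-1}$ from $\psi_q$, and require that $L^q\psi_q=0$. By \eqref{eq:kerran}, this means that $\psi_q\in\Pol_{N+1,q}$. The last $N$ equations determine $\psi_{q+1},\ldots,\psi_{n-1}$ from $\psi_n$, and require that $L^N\psi_n=b_q\cdots b_{n-1}\psi_q$. By \eqref{eq:kerran}, this equation has at most one solution $\psi_n\in\mathcal C_{1-n}$, and it has one exactly when $e^u\psi_q\perp\Pol_{N,q-1}$. Hence $\psi\mapsto\psi_q$ is an isomorphism of $\mathcal S$ onto
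\begin{equation}\label{eq:complement}
\Pol_{N+1,q}\ominus\Pol_{N,q-1},
\end{equation}
where the complement is taken with respect to the weight $e^u$. In particular, $\mathcal S$ has dimension $(N+1)q-N(q-1)=n$. Let $G$ be a matrix whose columns form a basis of $\mathcal S$. We claim that $G$ is a frame, and that
\begin{equation}\label{eq:CD}
(J_G)_{q,q+1}(\zeta)=-d_q^{-1/2}K_u(\zeta,\zeta),\qquad\zeta\in\Sp^3.
\end{equation}

After a rotation of $u$, we may assume that $\zeta=(1,0)$. Suppose that $\psi\in\mathcal S$ satisfies $\psi_k(\zeta)=0$ for all $k\neq q+1$, and put $c=\psi_{q+1}(\zeta)$. Write
$$
\psi_q=z_2\,p+z_1^NQ(\bar z_1,\bar z_2),
$$
where $p\in\Pol_{N,q}$ and $Q$ is homogeneous of degree $q-1$. Since $L$ commutes with multiplication by $z_1$ and $z_2$, we have $\partial_{\bar z_2}^jQ(1,0)=L^j\psi_q(\zeta)=0$ for $0\leq j<q$. Thus $Q=0$ and $\psi_q=z_2p$.

Next, take $r\in\Pol_{N,q}$, and define
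$$
\chi_{q+1}=\bar r,\qquad\chi_{k+1}=-b_k^{-1}L\chi_k\quad(q<k<n).
$$
Then $L\chi_n=0$, because $L^N\bar r=0$. The function $F=\sum_{k>q}\chi_k\psi_k$ has charge $-1$, and its derivative telescopes:
$$
LF=\sum_{k=q+1}^nb_{k-1}\chi_k\psi_{k-1}-\sum_{k=q+1}^{n-1}b_k\chi_{k+1}\psi_k=b_q\,\bar r\,\psi_q.
$$
Cauchy's formula \eqref{eq:cauchy} now gives $\sqrt{d_q}\int p\bar r\,e^u=-c\,\overline{r(\zeta)}$. As $r$ is arbitrary,
$$
p=-c\,d_q^{-1/2}K_u(\cdot,\zeta).
$$
If $c=0$, we conclude that $\psi_q=0$, and so $\psi=0$. This shows that $G(\zeta)$ is invertible. We may therefore take $\psi$ to be column number $q+1$ of $G\,G(\zeta)^{-1}$, for which $c=1$. Then $(J_G)_{q,q+1}(\zeta)=\bar L\psi_q(\zeta)=p(\zeta)$, and \eqref{eq:CD} follows.

Finally, we apply this construction to $tu$ for $0\leq t\leq1$. When $t=0$, the columns of $U_n$ form a basis of $\mathcal S$. For general $t$, project the entries of the $q$th row of $U_n$ onto the space \eqref{eq:complement} along $\Pol_{N,q-1}$. This gives a basis which depends smoothly on $t$, and hence a smooth path of frames $G_t$ with $G_0=U_n$ and $A_{G_t}=B^{tu}$. By Lemma \ref{lem:variation}, \eqref{eq:CD} and \eqref{eq:derivdet},
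$$
\frac d{dt}W(G_t)=2\int u\,K_{tu}(z,z)\,e^{tu}=2\frac d{dt}\log D_{N,q}(tu).
$$
Since $D_{N,q}(0)=1$, the frame $G=G_1$ has the required properties.
\end{proof}

\section{Estimation of the determinants}\label{sec:est}
Proposition \ref{prop:det} and \eqref{eq:basic} already give an upper bound for $\log D_{N,q}(u)$. We obtain better ones by first multiplying $G$ on the left by matrix functions whose effect on $W$ can be computed. We use a triangular matrix acting on the last $N$ rows, followed by a diagonal matrix. In this section, $u$ is smooth and real.

Let $R$ be a constant positive definite $N\times N$ matrix with $\det R=1$, and put
$$
\kappa_R=\mathbf e_NR\,\mathbf e_N^*.
$$
This is a positive function on $\Sp^2$, and $\kappa_I=1$. Given a smooth real function $y$ on $\Sp^2$, we can choose $R$ so that
\begin{equation}\label{eq:optR}
\log\int\kappa_Re^y=\frac1N\log D_{N,1}(y).
\end{equation}
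Indeed, the entries of $\sqrt N\mathbf e_N$ form an orthonormal basis of $\Pol_{N,1}$. So the matrix $T=N\int\mathbf e_N^*\mathbf e_N\,e^y$ has determinant $D_{N,1}(y)$, and $\int\kappa_Re^y=\tr(RT)/N$. We take $R=(\det T)^{1/N}T^{-1}$.

\begin{lemma}\label{lem:triangular}
For each $R$ there is a frame $f$ of size $n$ for which $A_f$ is bidiagonal, and for which the functions $\alpha_k=(A_f)_{kk}$ and $\rho_k=|(A_f)_{k+1,k}|^2/d_k$ have the following properties.
\begin{enumerate}
\item[(i)] We have $\alpha_k=0$ for $k\leq q$, and $\sum_{k>q}\alpha_k=0$. Also, $\alpha_{q+1}=-\frac12L\log\kappa_R$. If $R=I$, then all $\alpha_k$ vanish.
\item[(ii)] We have $\rho_k=1$ for $k<q$, and $\rho_q=\kappa_Re^{2u}$. For $1\leq j<N$,
\begin{equation}\label{eq:plucker}
j(N-j)(\rho_{q+j}-1)=-2\re\bar L(\alpha_{q+1}+\dots+\alpha_{q+j}).
\end{equation}
In particular, $\int\rho_k=1$ for $k>q$.
\item[(iii)] We have $W(f)=2\log D_{N,q}(u)+\sum_kd_k+\sum_k\int|\alpha_k|^2$.
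\end{enumerate}
\end{lemma}

\begin{proof}
We begin with frames of size $N$. Let $P$ be the upper triangular matrix function with positive diagonal such that $P^*P=U_NRU_N^*$. It is smooth, $\det P=1$, and $P_{11}^2=\kappa_R$. By uniqueness of this factorization, $P(e^{i\theta}z)=e^{i\theta M_N}P(z)e^{-i\theta M_N}$. Hence
$$
V=PU_NR^{-1/2}
$$
is a unitary frame of size $N$. By \eqref{eq:round},
$$
A_V=(LP)P^{-1}+PB_NP^{-1},\qquad J_V=(\bar LP)P^{-1}-PB_N^*P^{-1}.
$$
The matrix $A_V$ has trace zero and vanishes below the first subdiagonal. The matrix $J_V$ is upper triangular, with $(J_V)_{11}=\bar L\log P_{11}$. As $V$ is unitary, $A_V=-J_V^*$. So $A_V$ is bidiagonal, $(A_V)_{11}=-\frac12L\log\kappa_R$, and \eqref{eq:flatdiag} in size $N$ gives
\begin{equation}\label{eq:V}
|(A_V)_{j+1,j}|^2=j(N-j)-2\re\bar L\sum_{i\leq j}(A_V)_{ii}.
\end{equation}
Integrating, we find that
\begin{equation}\label{eq:WV}
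W(V)-W(U_N)=\int|A_V|^2-\sum_jj(N-j)=\sum_j\int|(A_V)_{jj}|^2.
\end{equation}

We now return to size $n$. Let $\Lambda$ be the constant positive diagonal matrix whose first $q+1$ entries equal $1$, and for which the lower right $N\times N$ block of $\Lambda B^u\Lambda^{-1}$ is $B_N$. With $G$ as in Proposition \ref{prop:det}, set
$$
f=\Lambda^{-1}\begin{pmatrix}I_q&0\\0&P\end{pmatrix}\Lambda\,G.
$$
This is a frame, because the lower right block of $M_n$ is $M_N-qI$. We have
$$
\Lambda B^u\Lambda^{-1}=\begin{pmatrix}B'&0\\B''&B_N\end{pmatrix},\qquad\Lambda A_f\Lambda^{-1}=\begin{pmatrix}B'&0\\PB''&A_V\end{pmatrix},
$$
where $B'$ is the upper left block of $B^u$. The only non-zero entry of $B''$ is $b_q$, in its first row, so $PB''=P_{11}B''$. It follows that $A_f$ is bidiagonal, with $\rho_q=\kappa_Re^{2u}$ and
$$
\alpha_{q+j}=(A_V)_{jj},\qquad\rho_{q+j}=\frac{|(A_V)_{j+1,j}|^2}{j(N-j)}.
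$$
If $R=I$, then $P=I$ and $f=G$. Together with \eqref{eq:V}, this proves (i) and (ii).

For (iii), replace $R$ by $R^t$, $0\leq t\leq1$. Since $\tr\dot PP^{-1}=0$, the second formula of Lemma \ref{lem:variation} gives
$$
\frac d{dt}W(f)=2\re\int\tr\big[\dot PP^{-1}(\bar LA_V-M_N)\big]=\frac d{dt}W(PU_N).
$$
The frames $PU_N$ and $V$ have the same matrices $A$ and $J$. By the first formula of that lemma, the last derivative therefore equals $\frac d{dt}W(V)$. Hence $W(f)-W(G)=W(V)-W(U_N)$, and (iii) follows from \eqref{eq:WV} and Proposition \ref{prop:det}.
\end{proof}

The diagonal factor produces the family of bounds from which the main theorem will be deduced.

\begin{prop}\label{prop:toda}
Let $\phi_1,\ldots,\phi_n$ be smooth real functions on $\Sp^2$, and put $w_k=\phi_k-\phi_{k+1}$. Assume that either $R=I$, or $w_k$ is constant for every $k>q$. Then
\begin{equation}\label{eq:toda}
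\begin{aligned}
2\log D_{N,q}(u)\leq{}&\frac12\sum_{k=1}^n\En(\phi_k)+\sum_{k=1}^{n-1}d_k\int w_k\\
&+\sum_{k\neq q}d_k\log\int e^{-w_k}+Nq\log\int\kappa_Re^{2u-w_q}.
\end{aligned}
\end{equation}
If equality holds and $q\geq2$, then $w_1$ is constant.
\end{prop}

\begin{proof}
Let $f$ be the frame from Lemma \ref{lem:triangular}. Under either assumption, parts (i) and (ii) of the lemma give
\begin{equation}\label{eq:nocross}
\sum_k\alpha_k\bar L\phi_k=0,\qquad\int\rho_ke^{-w_k}=\int e^{-w_k}\quad(k\neq q).
\end{equation}
The right hand side of \eqref{eq:toda} does not change when constants are added to the $\phi_k$. So we may assume that $\int\rho_ke^{-w_k}=1$ for all $k$, and then the logarithmic terms vanish.

Let $\Phi=\diag(\phi_1,\ldots,\phi_n)$ and $f_t=e^{t\Phi/2}f$. The matrix $A_t=A_{f_t}$ is bidiagonal, with
\begin{equation}\label{eq:At}
(A_t)_{kk}=\alpha_k+\frac t2L\phi_k,\qquad(A_t)_{k+1,k}=e^{-tw_k/2}(A_f)_{k+1,k}.
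\end{equation}
By Lemma \ref{lem:variation}, partial integration and \eqref{eq:nocross},
$$
\frac d{dt}W(f_t)=\re\sum_k\int\phi_k\Big(\bar L\alpha_k+\frac t2\Delta\phi_k-m_k\Big)=-\frac t2\sum_k\En(\phi_k)-\sum_kd_k\int w_k.
$$
Here we also used that $\sum m_k\phi_k=\sum d_kw_k$. Therefore
$$
W(f_1)=2\log D_{N,q}(u)+\sum_kd_k+\sum_k\int|\alpha_k|^2-\frac14\sum_k\En(\phi_k)-\sum_kd_k\int w_k.
$$
On the other hand, \eqref{eq:nocross} and \eqref{eq:At} give
$$
\int|A_1|^2=\sum_k\int|\alpha_k|^2+\frac14\sum_k\En(\phi_k)+\sum_kd_k.
$$
Thus \eqref{eq:toda} is the inequality \eqref{eq:basic} for the frame $f_1$.

If equality holds, then $f_1^*f_1$ is constant, so $A_1$ satisfies \eqref{eq:flatdiag} and \eqref{eq:flatoff}. When $q\geq2$, we have $\alpha_1=\alpha_2=0$ and $(A_1)_{21}=\sqrt{d_1}\,e^{-w_1/2}$. Then \eqref{eq:flatoff} reduces to $\bar Lw_1=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

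\begin{proof}[Proof of Theorem \ref{maintheorem}]
Complex conjugation shows that $D_{N,q}=D_{q,N}$, so we assume that $N\geq q$. By Trudinger's inequality, the map $u\mapsto e^u$ is continuous from $H^1$ to $L^p$ for every $p<\infty$. It is therefore enough to prove the inequalities for smooth $u$.

We first treat $q=1$, where we recover Berman's inequality. In Proposition \ref{prop:toda}, take
\begin{equation}\label{eq:choice1}
\phi_1=\frac Nn\,u,\qquad\phi_2=\dots=\phi_n=-\frac1n\,u,
\end{equation}
so that $w_1=u$. Choose $R$ by \eqref{eq:optR} with $y=u$. Then \eqref{eq:toda} becomes
$$
2\log D_{N,1}(u)\leq\frac N{2n}\En(u)+N\int u+\log D_{N,1}(u),
$$
that is,
\begin{equation}\label{eq:berman}
\log D_{N,1}(u)\leq N\int u+\frac N{2(N+1)}\En(u).
\end{equation}

For general $q$, put $v=2u/n$. By Section \ref{sec:conf}, the difference between the two sides of \eqref{eq:main} is unchanged when $u$ is replaced by $u^\tau$ plus a constant. We may thus assume that $v$ satisfies \eqref{eq:centred} and that $\int v=0$. Then \eqref{eq:GM} gives $\log\int e^v\leq\En(v)/8$. Under this normalization, we will show that
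\begin{equation}\label{eq:goal}
\log D_{N,q}(u)\leq\Big(\frac{Nq}{2n}-\varepsilon_{N,q}\Big)\En(u)=\Big(\frac{Nqn}8-\frac{n^2}4\varepsilon_{N,q}\Big)\En(v).
\end{equation}
This proves \eqref{eq:main} together with the remainder term. Indeed, for an arbitrary $u$, conformal invariance of the Dirichlet energy gives $\En(u^\tau)=\En(u-0^{\tau^{-1}})\geq\inf_a\En(u-u_a)$.

Suppose that $N=q$. Take $R=I$ and $\phi_k=c_kv$, where
$$
c_k=k-\tfrac12\quad(k\leq N),\qquad c_k=k-\tfrac12-n\quad(k>N).
$$
Then $w_k=-v$ for $k\neq N$, and $2u-w_N=nv-(n-1)v=v$. So every exponential integral in \eqref{eq:toda} equals $\int e^v$. The numbers $c_k$ are $\pm\frac12,\ldots,\pm\frac{n-1}2$, and
$$
\sum_kc_k^2=\frac{n(n^2-1)}{12},\qquad\sum_kd_k=\frac{n(n^2-1)}6.
$$
We obtain
$$
2\log D_{N,N}(u)\leq n(n^2-1)\Big(\frac1{24}+\frac1{48}\Big)\En(v)=2\Big(\frac{n^3}{32}-\frac n{32}\Big)\En(v).
$$
Since $n=2N$, this is \eqref{eq:goal}.

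Suppose next that $N>q$. Take $\phi_k=c_kv$, where now
$$
c_k=\frac N2+k-\frac{q+1}2\quad(k\leq q),\qquad c_k=-\frac q2\quad(k>q).
$$
Then $w_k=-v$ for $k<q$, $w_k=0$ for $k>q$, and $2u-w_q=\frac{N+1}2v$. Choose $R$ by \eqref{eq:optR} with $y=\frac{N+1}2v$. By \eqref{eq:berman}, the last term of \eqref{eq:toda} is
$$
q\log D_{N,1}\Big(\frac{N+1}2v\Big)\leq\frac{Nq(N+1)}8\En(v).
$$
For the other terms, we use
$$
\sum_kc_k^2=\frac{Nqn}4+\frac{q(q^2-1)}{12},\qquad\sum_{k<q}d_k=\frac{Nq(q-1)}2+\frac{q(q^2-1)}6.
$$
Adding the contributions and writing $N+1=n-(q-1)$, we get
\begin{align*}
2\log D_{N,q}(u)&\leq\frac18\Big[Nqn+\frac{q(q^2-1)}3+\frac{Nq(q-1)}2+\frac{q(q^2-1)}6+Nq(N+1)\Big]\En(v)\\
&=\frac18\Big[2Nqn-\frac{q(q-1)(N-q-1)}2\Big]\En(v).
\end{align*}
This is again \eqref{eq:goal}.

We turn to the cases of equality. Equality holds for $u=0$, and hence, by invariance, for $u_a$ plus any constant. Conversely, suppose that it holds for some $u\in H^1$. By \eqref{eq:derivdet}, $u$ is a weak solution of the Euler--Lagrange equation
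$$
Nq\Big(1-\frac{\Delta u}n\Big)=K_u(z,z)e^u.
$$
Since $K_u(z,z)$ is smooth and $e^u\in L^p$ for all $p<\infty$, elliptic regularity shows that $u$ is smooth.

If $q\geq2$, we normalize $u$ as above. Equality must then hold in our application of Proposition \ref{prop:toda}, so $w_1=-v$ is constant. The original function is therefore of the required form.

If $q=1$, equality holds in Proposition \ref{prop:toda} for the choice \eqref{eq:choice1}. The matrix $A_1$ in \eqref{eq:At} then satisfies \eqref{eq:flatdiag}. Put $\rho=1-\Delta u/n$. For $k=1$, equation \eqref{eq:flatdiag} says that $\rho$ is a positive constant multiple of $\kappa_Re^u$. By Lemma \ref{lem:triangular}, when $N\geq2$ we have
$$
(N-1)(\rho_2-1)=-2\re\bar L\alpha_2=\Delta\log\kappa_R.
$$
So \eqref{eq:flatdiag} for $k=2$ reads
$$
2(N-1)\rho_2=2(N-1)+(N-1)(\rho-1)+(N-1)(\rho_2-1),
$$
which gives $\rho_2=\rho$. Hence $\Delta\log\kappa_R=(N-1)(\rho-1)$, and this is trivially true for $N=1$ as well. It follows that
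$$
\Delta\log\rho=(N-1)(\rho-1)+\Delta u=2(1-\rho)=\frac2n\Delta u.
$$
Thus $\rho$ times the round metric has Gaussian curvature $1$, so $\rho=J_\tau$ for a M\"obius transformation $\tau$. Moreover, $u-\frac n2\log J_\tau$ is harmonic, and hence constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subgauss}]
The process on the sphere has joint density $|\det[p_j(\lambda_k)]|^2/(Nq)!$. By Andr\'eief's identity, $\mathbb{E}\,e^{\sum g(\lambda_j)}=D_{N,q}(g)$, and by rotation invariance $\mathbb{E}\sum g(\lambda_j)=Nq\int g$. So \eqref{eq:subsphere} is a restatement of \eqref{eq:main}, and it is an equality for $g=u_a$.

The infinite $q$-analytic Ginibre process is the determinantal process given by the orthogonal projection $\Pi$ of $L^2(\C,dxdy)$ onto the closed span of the functions $\xi^j\bar\xi^re^{-|\xi|^2/2}$, where $j\geq0$ and $0\leq r<q$. Its kernel satisfies
$$
|\Pi(\xi,\eta)|=\pi^{-1}\big|\ell(|\xi-\eta|^2)\big|\,e^{-|\xi-\eta|^2/2},
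$$
where $\ell$ is the associated Laguerre polynomial of index $1$ and degree $q-1$; see \cite{HH}. In particular, $\Pi(\xi,\xi)=q/\pi$.

In the coordinate $\xi=\sqrt Nz_2/z_1$, the process on the sphere is given by the projection $\Pi_N$ onto the span of
$$
\xi^j\bar\xi^r(1+|\xi|^2/N)^{-(N+q)/2},\qquad0\leq j<N,\ 0\leq r<q,
$$
and its intensity is $\frac q\pi(1+|\xi|^2/N)^{-2}\leq\frac q\pi$. As $N\to\infty$, each of these functions converges in $L^2$ to $\xi^j\bar\xi^re^{-|\xi|^2/2}$. Hence $\Pi_N\varphi\to\varphi$ for every $\varphi$ in the range of $\Pi$.

Let $E$ be the support of $g$, and let $(\varphi_j)$ be an orthonormal basis of that range. The bound on the intensity gives $\|1_E\Pi_N\|_{\mathrm{HS}}\leq\|1_E\Pi\|_{\mathrm{HS}}$. Moreover,
$$
\langle1_E\Pi_N,1_E\Pi\rangle_{\mathrm{HS}}=\sum_j\langle1_E\Pi_N\varphi_j,1_E\varphi_j\rangle\to\|1_E\Pi\|_{\mathrm{HS}}^2,
$$
since the tails of the sum are uniformly small by the Cauchy--Schwarz inequality. So $1_E\Pi_N\to1_E\Pi$ in Hilbert--Schmidt norm, and $1_E\Pi_N1_E\to1_E\Pi1_E$ in trace norm. The expectations of $\sum g(\lambda_j)$ therefore converge, and so do the Fredholm determinants which give $\mathbb{E}\,e^{\sum g(\lambda_j)}$. Viewed as a function on the sphere, $g$ has $\En(g)=\frac1{4\pi}\int_\C|\nabla g|^2dxdy$ for every $N$. Letting $N\to\infty$ in \eqref{eq:subsphere}, we obtain \eqref{eq:subplane}.

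Finally, suppose that \eqref{eq:subplane} holds with a constant $C$ in place of $q/(8\pi)$. Replacing $g$ by $tg$ and letting $t\to0$, we get $\mathrm{Var}(\fluct\,g)\leq2C\int_\C|\nabla g|^2dxdy$. The right hand side is the same for all the dilates $g_s=g(\cdot/s)$. As $s\to\infty$, with all integrals taken against Lebesgue measure,
\begin{align*}
\mathrm{Var}(\fluct\,g_s)&=\frac12\int_\C\int_\C\big(g_s(\xi)-g_s(\eta)\big)^2|\Pi(\xi,\eta)|^2\\
&\to\frac1{4\pi}\int_0^\infty t\,\ell(t)^2e^{-t}\,dt\int_\C|\nabla g|^2=\frac q{4\pi}\int_\C|\nabla g|^2.
\end{align*}
Hence $C\geq q/(8\pi)$.
\end{proof}

\end{document}
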